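\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,xspace}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\mms}{\textup{\textsc{mms}}\xspace}
\newcommand{\pmms}{\textup{\textsc{pmms}}\xspace}
\newcommand{\efx}{\textup{\textsc{efx}}\xspace}
\newcommand{\eps}{\varepsilon}

\title{Maximin Share Guarantees of EFX and PMMS\\ for a Given Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With indivisible goods and additive valuations, envy-freeness up to any good (\efx) and pairwise maximin share fairness (\pmms) both give every agent $10/17$ of her maximin share (\mms). This constant is optimal when the number $n$ of agents is unbounded, but for a given $n$ the exact guarantee of \efx was known only up to $n=7$. We prove an explicit guarantee for each $n$ and show that it is tight for infinitely many $n$, including $12$, $18$, $24$, $30$ and $36$. It follows that the optimal guarantee is $10/17+\Theta(n^{-\log_{10}4})$. For all large $n$ we determine the second-order term within a factor of $1.1$, and we show that its coefficient does not converge. We also find, for infinitely many $n$, the exact guarantee of \pmms and the exact guarantee of $\alpha$-\efx for every $\alpha\in(0,1]$. Although the two notions have the same limit, \pmms turns out to guarantee strictly more than \efx for every $n\ge4$.
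\end{abstract}

\section{Introduction}

This work concerns the relations between fairness notions for indivisible goods. A set of goods is to be divided among $n$ agents with additive valuations. An envy-free division may not exist, so one settles for a relaxation. Some relaxations, such as envy-freeness up to any good (\efx) and pairwise maximin share fairness (\pmms), compare two bundles at a time. Maximin share fairness (\mms) instead compares a bundle with the best partition of all the goods. It is natural to ask how much of the global benchmark the pairwise conditions secure.

Let $\rho_n$ be the largest number such that every \efx allocation among $n$ agents is a $\rho_n$-\mms allocation, and let $\pi_n$ be the corresponding number for \pmms. Amanatidis, Birmpas and Markakis \cite{ABM18} proved that both are at least $4/7$, and that both are below $0.5914$ for large $n$. Qin \cite{Qin26}, building on Chen et al.~\cite{CEKS13}, recently showed that both tend to $10/17$. This settles the limit but says little about an instance of a given size. How much is guaranteed to $12$ agents, or to $1000$? How quickly is the limit approached? Is anything gained by insisting on the stronger notion?
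\medskip

\noindent{\bf Contribution.}
Our guarantees are expressed through the sequences $x_k=1,2,6,10,26,\ldots$ and $c_k=1,3,13,33,133,\ldots$, where $x_{k+2}=4x_k+2$ and $c_{k+2}=10c_k+3$.
\begin{itemize}[label={--},itemsep=0.5ex]
\item Our main result (Prop.~\ref{prop:main}) is that for every $n\ge3$,
\[
\frac1{\rho_n}\ \le\ \frac{17}{10}-\min_{k\ge1}\frac{n+30c_k}{180\,n\,x_k}\,,
\]
with equality for an explicit infinite set of $n$. Table~\ref{tab} lists the first values.
\item We have $\rho_n=10/17+\Theta(n^{-\gamma})$, where $\gamma=\log_{10}4\approx0.602$. For all large $n$, the minimum above is within a factor of $1.1$ of the true value of $17/10-1/\rho_n$. The sequence $n^\gamma(\rho_n-10/17)$ has no limit (Cor.~\ref{cor:rate}).
\item The bound and the rate extend to $\alpha$-\efx allocations. For infinitely many $n$ we obtain the exact guarantee for all $\alpha\in(0,1]$ at once (Prop.~\ref{prop:alpha}).
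\item We determine $\pi_n$ for infinitely many $n$ (Prop.~\ref{prop:pmms}) and prove that $\pi_n>\rho_n$ for every $n\ge4$ (Cor.~\ref{cor:sep}). We also find the exact \mms guarantee of $\alpha$-\pmms whenever $(n-2)(1-\alpha)\ge1$, which closes a gap from \cite{ABM18} in that range (Prop.~\ref{prop:apmms}).
\end{itemize}
We do not obtain the exact value of $\rho_n$ for every $n$; see Section~\ref{sec:disc}.

\begin{table}[t]
\centering
\begin{tabular}{@{}l*9c@{}}
\toprule
$n$&6&12&18&24&30&36&54&78&156\\\midrule
$\rho_n$&$\frac35$&$\frac{72}{121}$&$\frac{54}{91}$&$\frac{16}{27}$&$\frac{45}{76}$&$\frac{720}{1217}$&$\frac{270}{457}$&$\frac{36}{61}$&$\frac{432}{733}$\\
\bottomrule
\end{tabular}
\caption{The first exact values given by Proposition~\ref{prop:main}. The case $n=6$ was known.}\label{tab}
\end{table}
\medskip

\noindent{\bf Related Work.}
The maximin share is due to Budish \cite{Budish11}. Caragiannis et al.~\cite{CKMPSW16} defined \efx and \pmms and proved that the latter implies the former. It is now known that \pmms allocations need not exist \cite{Aziz26,Golz26}. The systematic comparison of the approximate notions was carried out in \cite{ABM18}, where it is also shown that $\rho_3=\pi_3=2/3$ and that $\rho_n\le8/13$ for $n\ge4$.

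The closest works are \cite{CEKS13} and \cite{Qin26}. Chen et al.~\cite{CEKS13} proved that the pure price of anarchy of selfish machine covering is $17/10$, and determined it exactly for up to seven machines. Qin \cite{Qin26} proved that $1/\rho_n$ equals this price of anarchy on $n$ machines, obtained the limit $10/17$ for \efx and \pmms, and showed that $\alpha$-\efx implies $\frac{10\alpha}{17}$-\mms.

We use two ideas from these papers. The first is to compare two partitions by assigning weights to the goods. Their weight function is fixed, whereas ours depends on $n$ and has a number of linear pieces that grows with $n$. This function is the main new ingredient. The second is the recursive construction of Chen et al., which is the even-level case of the blocks in Section~\ref{sec:efx}. It already yields $\rho_n\le10/17+O(n^{-\gamma})$, and Qin's version yields the same for $\pi_n$. For large $n$ we know of no earlier lower bound beyond $10/17$. To reach exact values we add the odd levels and complete the blocks differently, using bundles of seven equal goods, which also appear in \cite{ABM18,Qin26}.

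\section{Preliminaries}

There is a set $N=\{1,\ldots,n\}$ of agents and a finite set $M$ of goods. Each agent $i$ has a nonnegative additive valuation $v_i$. An allocation $\mathcal A=(A_1,\ldots,A_n)$ is a partition of $M$ into $n$ possibly empty bundles. We write $z^+=\max\{z,0\}$.

\subsection{Fairness Concepts}

For $S\subseteq M$, let $\bmu_i(r,S)$ be the maximum of $\min_jv_i(S_j)$ over all partitions $(S_1,\ldots,S_r)$ of $S$. The \emph{maximin share} of agent $i$ is $\bmu_i=\bmu_i(n,M)$. We call the sets $S_j$ \emph{parts}, to distinguish them from allocated bundles.

\begin{definition}
For $\alpha\in(0,1]$, an allocation $\mathcal A$ is
\begin{itemize}[label={--},itemsep=0ex]
\item $\alpha$-\efx if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$ for all $i\ne j$ and all $g\in A_j$ with $v_i(g)>0$;
\item $\alpha$-\pmms if $v_i(A_i)\ge\alpha\,\bmu_i(2,A_i\cup A_j)$ for all $i\ne j$;
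\item $\alpha$-\mms if $v_i(A_i)\ge\alpha\,\bmu_i$ for all $i$.
\end{itemize}
The prefix is omitted when $\alpha=1$.
\end{definition}

Let $\rho_n(\alpha)$ be the largest $\beta$ such that every $\alpha$-\efx allocation among $n$ agents is $\beta$-\mms. The constants in our proofs are simplest if $10/17$ is written as $180/306$, so we define $\eps_n(\alpha)$ by
\[
\rho_n(\alpha)=\frac{180\alpha}{306-\eps_n(\alpha)}\,,
\]
and put $\eps_n=\eps_n(1)$. The quantities $\rho_n(\alpha)$, $\eps_n(\alpha)$ and $\pi_n$ are nonincreasing in $n$. Indeed, we can add a good that is very valuable to everybody and give it to a new agent who values nothing else. This preserves $\alpha$-\efx and \pmms and lowers no maximin share. In the other direction we use the following fact.

\begin{lemma}[{\cite[Lemma 3.2]{ABM18}}]\label{lem:remove}
For $n\ge2$ and any good $g$, we have $\bmu_i(n-1,M\setminus\{g\})\ge\bmu_i(n,M)$.
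\end{lemma}

We always argue from the viewpoint of agent $1$ and write $v=v_1$. A bundle $B$ is \emph{admissible} if it is empty, or if $|B|\ge2$ and $v(B\setminus\{g\})\le180$ for all $g\in B$.

Consider an $\alpha$-\efx allocation with $\bmu_1>0$, and delete the goods of value $0$. Then $v(A_1)>0$, since otherwise each other bundle has at most one good and $\bmu_1=0$. Scale $v$ so that $v(A_1)=180\alpha$. Remove every other agent who holds exactly one good, together with that good. We call the result the \emph{reduced instance}. It has $n'\le n$ agents, all its bundles other than $A_1$ are admissible, and all its goods have value at most $180$. By Lemma~\ref{lem:remove}, the maximin share of agent $1$ has not decreased.

In constructions we specify only $v$. Every other agent values only the goods in her own bundle, so her \efx and \pmms conditions hold.

\begin{example}
Let $n=12$. Six agents hold two goods of value $180$ each, four agents hold three goods of value $90$ each, and one agent holds seven goods of value $30$. These bundles are admissible. Agent $1$ holds five goods of value $32.5$ and seven of value $2.5$, for a total of $180$, so the allocation is \efx. The goods can be rearranged into five parts $\{180,90,32.5\}$ and seven parts $\{180,90,30,2.5\}$. Hence $\rho_{12}\le180/302.5=72/121$. We will see that this is the worst case.
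\end{example}

\subsection{Two Sequences}

Let $x_0=c_0=0$, $x_1=c_1=1$, $x_{k+2}=4x_k+2$ and $c_{k+2}=10c_k+3$. For $\eta>0$ define
\[
\Delta(\eta)=\min_{k\ge1}\frac{1+\eta c_k}{x_k}\,.
\]
The minimum is attained because $c_k/x_k\to\infty$, and $\Delta$ is strictly increasing. For $k\ge1$ let
\[
\lambda_k=\frac{c_k-c_{k-1}}{x_k-x_{k-1}}\,,\qquad b_k=\lambda_kx_k-c_k=\lambda_kx_{k-1}-c_{k-1}\,.
\]
We have $\lambda_1=1$, $\lambda_2=2$ and $\lambda_{k+2}=\frac52\lambda_k$. Thus $(\lambda_k)$ is increasing, and so is $(b_k)=(0,1,2,17,29.5,192,\ldots)$. Solving the recurrences gives
\begin{equation}\label{eq:closed}
\begin{aligned}
3x_{2j}&=2\cdot4^j-2,&3c_{2j}&=10^j-1,&3b_{2j}&=0.6\cdot10^j-1.6\cdot2.5^j+1,\\
3x_{2j+1}&=5\cdot4^j-2,&3c_{2j+1}&=4\cdot10^j-1,&3b_{2j+1}&=10^j-2\cdot2.5^j+1.
\end{aligned}
\end{equation}
In particular, $x_k=\Theta(c_k^\gamma)$, and $c_{k+1}\le5c_k$ for $k\ge1$.

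\begin{lemma}\label{lem:seq}
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item An index $k$ attains the minimum in $\Delta(\eta)$ if and only if $b_k\le1/\eta\le b_{k+1}$.
\item For $k\ge2$, $c_k\le13b_k$.
\item For even $k\ge4$, $b_k\le\frac35c_k$ and $b_{k+1}\ge\frac45c_k$. For odd $k\ge5$, $b_k\le\frac14c_k$ and $b_{k+1}\ge\frac75c_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(k+1)$st term of the minimum minus the $k$th equals $(x_{k+1}-x_k)(\eta b_{k+1}-1)/(x_kx_{k+1})$, which gives (i). Part (ii) holds for $k=2,3$ and follows by induction from $b_{k+2}=10b_k+5\lambda_k-3\ge10b_k+2$. Part (iii) follows from \eqref{eq:closed}, since $10^j\ge10\cdot2.5^j$ for $j\ge2$.
\end{proof}

We call $n$ \emph{critical} if $n=pc_k$ for one of the following pairs $(k,p)$.
\begin{center}
\begin{tabular}{@{}l|ccccc@{}}
$k$&$1$&$2$&$3$&even, $\ge4$&odd, $\ge5$\\\midrule
$p$&$6,12,\ldots,30$&$12,18$&$6,12,\ldots,36$&$18,24$&$12,18,\ldots,42$
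\end{tabular}
\end{center}
By Lemma~\ref{lem:seq}, in each case $k$ attains the minimum in $\Delta(30/n)$. Consecutive critical numbers have ratio less than $3$.

\section{EFX Allocations}\label{sec:efx}

We will assign weights to the goods so that an admissible bundle has weight at most $210$, while a part of value above $306-\delta$ has weight above $210-\eta$. The bundle of agent $1$ is lighter than $210$ by a fixed amount, so if $n\eta$ is small there is not enough weight for $n$ such parts. We first describe the parameters for which this can be done. The extra parameter $s$ will bound the ratio of weight to value; the main result needs only $s=1$.

\begin{definition}
A triple $(\delta,\eta,s)$ with $\eta>0$, $0<\delta\le1+\eta$ and $1\le s\le\frac{25}{24}$ is \emph{calibrated} if there is $k\ge1$ such that, with $h=\delta x_k$,
\begin{enumerate}[label=\textup{(C\arabic*)},itemsep=0ex]
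\item $\eta\lambda_k\le s\delta\le\eta\lambda_{k+1}$;
\item $\eta c_k+s(6-h)=5$;
\item either $h\le6$, or $s=1$ and $h\le14$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cal}
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item For $0<\eta\le13$, the triple $(\Delta(\eta),\eta,1)$ is calibrated.
\item For odd $k\ge5$ and $\alpha\in[0,1]$, there is a calibrated triple with $\delta=(6-30\alpha/7)/x_k$ and $\eta=(210-180\alpha s)/(42c_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\delta=\Delta(\eta)$ be attained at $k$. Then $\delta x_j-\eta c_j\le1$ for all $j\ge0$, with equality for $j=k$. The equality is (C2), the cases $j=k\pm1$ give (C1), and $j=1$ gives $\delta\le1+\eta$. Finally, $h=1+\eta c_k\le14$. This is clear for $k=1$, and for $k\ge2$ we have $\eta c_k\le c_k/b_k\le13$ by Lemma~\ref{lem:seq}.

(ii) Here $h=6-30\alpha/7\in[\frac{12}7,6]$ and $\delta<1$. For each $s\in[1,\frac{25}{24}]$ the stated $\eta$ is positive and satisfies (C2). Condition (C1) can be rewritten as
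\[
1+\frac{b_k}{c_k}\le f(s)\le1+\frac{b_{k+1}}{c_k}\,,\qquad\text{where } f(s)=\frac{sh}{sh-6s+5}\,.
\]
By Lemma~\ref{lem:seq}(iii) it suffices to have $f(s)\in[\frac54,\frac{12}5]$. Now $h\ge\frac{12}7$ gives $f(1)\le\frac{12}5$, and $h\le6$ gives $f(\frac{25}{24})\ge\frac54$. A suitable $s$ exists by continuity.
\end{proof}

\paragraph{The Weights.}
Fix a calibrated triple, with its $k$ and $h$. Put $H=\max\{h,6\}$ and $\ell=\eta/\delta$, and note that $\delta\le h\le H\le14$. Let $C$ be the piecewise linear function on $[0,\infty)$ through the points $(x_j,c_j)$. It is convex, and $C'(4z+2)=\frac52C'(z)$ away from breakpoints. Define
\[
\varphi(d)=\begin{cases}
\eta\,C(d/\delta)&0\le d\le h,\\
\eta c_k+s(d-h)&h\le d\le H,\\
d-1&d\ge H,
\end{cases}
\qquad\qquad
\psi(e)=\frac{\varphi(2\delta+e)-\varphi(2\delta)}2\quad(e\ge0).
\]
The function $\varphi$ is continuous by (C2) and (C3), and convex on $[0,H]$ by (C1). It equals $\ell d$ on $[0,\delta]$. Convexity gives $\varphi(d)\le d-d/H$ on $[0,H]$. Hence $\ell<1$, and all slopes of $\varphi$ lie in $[\ell,s]$. Since $\varphi(H)=H-1$, and $s=1$ or $H=6$, we get
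\begin{equation}\label{eq:phi}
d-\tfrac54\ \le\ d-1-(s-1)(6-d)^+\ \le\ \varphi(d)\ \le\ d-\min\{1,d/14\}\qquad(d\ge0).
\end{equation}
By (C1), $\varphi'(d)\le\ell\,C'(d/\delta)$, with equality for $d<h$. As $C'=2$ on $(1,2)$, this yields
\begin{equation}\label{eq:two}
\varphi(\delta+e)\le\eta+2\ell e\quad(0\le e\le\delta),\qquad\text{and in particular }\varphi(2\delta)\le3\eta.
\end{equation}
It also yields $\varphi'(4d+2\delta)\le\frac52\varphi'(d)$ for $d<h$. The same inequality holds for $d>h$, where $\varphi'(d)\ge1$. Integrating it gives the first of the following bounds; the others come from \eqref{eq:phi} and $\varphi'\le s$:
\begin{equation}\label{eq:psi}
\psi(e)\le5\varphi(e/4),\qquad \tfrac12e-\tfrac58\le\psi(e)\le\tfrac{25}{48}e.
\end{equation}

Let $t=126-\delta\in[112,126)$ and $P=(21-\delta+\eta)/2\in[10,10.5)$, so that $t-2P=105-\eta$. Define
\[
W(y)=\begin{cases}
35-\varphi(36-y)&0\le y\le36,\\
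\max\{35+\psi(y-36),\ y-P\}&36\le y\le t/2,\\
105-\eta-W(t-y)&t/2<y\le t,\\
\min\{105,\ y-2P\}&y\ge t.
\end{cases}
\]
At $y=t/2$ we have $e=y-36\ge20$, so $1+e-\psi(e)>10.5>P$ by \eqref{eq:psi}. Therefore $W(t/2)=t/2-P=(105-\eta)/2$, and $W$ is continuous. Its slopes on $[0,t+\eta]$ lie in $[\ell/2,s]$. Moreover, $W(y)=y$ for $y\le22$ and $W(y)=105$ for $y\ge t+\eta$. It is often easier to work with $D(y)=y-W(y)$, which satisfies
\begin{equation}\label{eq:sym}
D(y)+D(t-y)=2P\qquad(0\le y\le t).
\end{equation}

\begin{lemma}\label{lem:D}
Let $\theta=2P/63\in[\frac{20}{63},\frac13]$. Then:
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item $D(y)\le\theta(y-21)^+$ for $y\le t/2$.
\item $D(y)\ge-(s-1)(y-30)^+\ge-\frac14$ for $y\le36$; $D(y)\ge\min\{10,\frac{y-33}3\}$ for $y\ge36$; and $D(y)\ge19$ for $y\ge90$.
\item $D(y)\ge\min\{10,\frac y3-12\}$ for all $y\ge0$.
\item $W(36+e)\le35+5\varphi(e/4)$ for all $e\ge0$.
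\item $W(y)\ge0.72\,y$ for $y\le t+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=36-d\le36$ we have $D(y)=1-d+\varphi(d)$, so \eqref{eq:phi} gives
\[
-(s-1)(y-30)^+\le D(y)\le(y-22)^+/14\le1.
\]
This proves (i) and (ii) in this range. So does it prove (iii), because $D(y)\ge0$ if $d\le1$, and $D(y)\ge-\frac14\ge-\frac d3$ otherwise.

For $y=36+e\in[36,t/2]$ we have $D(y)=\min\{P,1+e-\psi(e)\}$, so \eqref{eq:psi} gives
\[
\min\{10,1+e/3\}\le D(y)\le\min\{P,\tfrac{13}8+\tfrac e2\}.
\]
The lower bound is (ii). If $e\ge16.5$, then $P\le\theta(y-21)$. If $e\le16.5$, then $\frac{13}8+\frac e2\le\frac{20}{63}(15+e)$, as one checks at the two endpoints. This proves (i).

We have seen that $D\le P$ on $[0,t/2]$ and $D\le1$ on $[0,36]$. Also $D\ge2P$ on $[t,\infty)$. By \eqref{eq:sym}, $D(y)\ge P\ge10$ for $y\ge t/2$, and $D(y)\ge2P-1\ge19$ for $y\ge90$. This completes (ii), and (iii) follows.

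For (iv), if $D(36+e)<10$, then $36+e<t/2$ and $W(36+e)=35+\psi(e)$, so \eqref{eq:psi} applies. Otherwise $W(36+e)\le26+e\le35+5\varphi(e/4)$ by \eqref{eq:phi}.

For (v) we need $D(y)\le0.28y$. If $t/2\le y\le76$, then $t-y\in[36,63]$, and \eqref{eq:sym} and (ii) give $D(y)\le21-\frac{t-y-33}3\le\frac{y-16}3$. Together with (i), this shows $D(y)\le\frac13(y-16)^+\le0.28y$ for all $y\le76$. For $76\le y\le t+\eta$ we have $D(y)\le2P+\frac14\le21.25<0.28\cdot76$.
\end{proof}

A good of value $y$ receives \emph{weight} $sy$ if $y<21$, and weight $W(y)$ otherwise. By Lemma~\ref{lem:D}(ii), this weight is always between $W(y)$ and $\min\{sy,105\}$. We write $w(S)$ for the total weight of a set $S$.

\begin{lemma}\label{lem:bundle}
Every admissible bundle $B$ has $w(B)\le210$.
\end{lemma}

\begin{proof}
Let $y_1\ge\cdots\ge y_r$ be the values in $B$. The claim is clear for $r\le2$, so let $r\ge3$. If $y_r<21$, then $w(B)\le201s<210$. Otherwise $w(B)=\sum_iW(y_i)$. Since $W$ is nondecreasing, we may raise $y_r$ and $y_1$ so that $y_r=y_{r-1}=:y$ and $y_1+\cdots+y_{r-1}=180$. The claim is then equivalent to $\sum_iD(y_i)\ge y-30$. Note that $y\le180/(r-1)$, so $y>30$ forces $r\le6$. Items (ii)--(iv) below refer to Lemma~\ref{lem:D}.
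\smallskip

\noindent\textit{Case 1: $y\le30$.} At most five values exceed $30$, and by (ii) only these can have negative $D$. If $y_1\ge36$, then $\sum_iD(y_i)\ge1-4\cdot\frac14=0$. If $y_1<36$, then $r-1\ge6$, and so $\sum_i(y_i-30)^+\le\sum_{i<r}(y_i-y)\le6(30-y)$. By (ii), $\sum_iD(y_i)\ge-\frac14(30-y)\ge y-30$.
\smallskip

\noindent\textit{Case 2: $y>30$ and $r=6$.} Let $d=36-y\in[0,6)$. The values $y_1,\ldots,y_5$ have average $36$, so at most four of them are below $36$. Let $d_1,\ldots,d_4\in[0,d]$ be their shortfalls from $36$, padded with zeros, and let $e_j$ be the excesses of the others. Then $E:=\sum_je_j=\sum_id_i\le4d$. Since $\varphi$ is convex on $[0,6]$ and $\varphi(0)=0$,
\[
\sum_j5\varphi(e_j/4)\le5\varphi(E/4)\le\frac54\sum_{i=1}^4\varphi(d_i)\le\sum_{i=1}^4\varphi(d_i)+\varphi(d).
\]
By (iv), the weight is at most $210+\sum_j5\varphi(e_j/4)-\sum_i\varphi(d_i)-\varphi(d)\le210$.
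\smallskip

\noindent\textit{Case 3: $y>30$ and $r\in\{4,5\}$.} If $y_1\le66$, then $W(y_i)\le12+\frac23y_i$ for all $i$ by (iii). The weight is thus at most $12r+120+\frac{120}{r-1}\le210$. If $y_1>66$, then (ii), (iii) and $y\le60$ give $\sum_iD(y_i)\ge10+3(\frac y3-12)-\frac14>y-30$.
\smallskip

\noindent\textit{Case 4: $y>30$ and $r=3$.} The values are $90+e,\,90-e,\,90-e$, where $e=90-y\ge0$. If $y\le66$, then $\sum_iD(y_i)\ge19+2(\frac y3-12)\ge y-30$. So let $y>66$, and hence $y>t/2$. By the definition of $W$,
\[
W(90+e)\le70-\eta+\varphi(\delta+e),\qquad W(90-e)=105-\eta-W(36-\delta+e).
\]
(When $90+e>t$, the first bound uses $\varphi(\delta+e)=\delta+e-1$.) If $e\le\delta$, then $W(90-e)=70-\ell e$, and the weight is at most $210$ by \eqref{eq:two}. If $e>\delta$, then $W(90-e)\le70-\eta-\psi(e-\delta)$. The weight is then at most $210-3\eta+\varphi(2\delta)\le210$, again by \eqref{eq:two}.
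\end{proof}

The parameter $u$ in the next lemma will also be useful in Section~\ref{sec:pmms}.

\begin{lemma}\label{lem:part}
Let $u\ge0$. If $v(S)\ge306-\delta$ and $v(S)-\max_{g\in S}v(g)\ge t+u$, then $w(S)\ge210-\eta\,(1-u/28)^+$.
\end{lemma}

\begin{proof}
If all goods of $S$ have value below $t+\eta$, then $w(S)\ge0.72\cdot292>210$ by Lemma~\ref{lem:D}(v). Otherwise a most valuable good has weight $105$, and the set $R$ of the remaining goods has $v(R)\ge t+u$. Since $\ell/2\ge\eta/28$, it suffices to show that
\[
w(R)\ge\min\{105,\ 105-\eta+\ell u/2\}.
\]

If all goods of $R$ have value below $21$, then $w(R)\ge t>105$. If not, merge all goods of value below $21$ into one of the other goods. This does not increase the weight, because the slopes of $W$ are at most $s$. Now every value is at least $21$. If there are five or more goods, or if some value is at least $t+\eta$, then the weight is at least $105$. In the remaining case, lower the values, keeping each at least $21$, until they sum to $t$. This lowers the weight by at least $\ell u/2$.

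It remains to prove that values $z_1\ge\cdots\ge z_r\ge21$ with sum $t$ have weight at least $105-\eta$, that is, $\sum_iD(z_i)\le2P$. For $r\le2$ this is \eqref{eq:sym}, so let $r\ge3$. If $z_1\le t/2$, then Lemma~\ref{lem:D}(i) gives $\sum_iD(z_i)\le\theta(t-63)\le2P$. Otherwise $z=t-z_1\in[42,t/2)$, and Lemma~\ref{lem:D}(i),(ii) give
\[
\sum_{i\ge2}D(z_i)\le\theta(z-42)\le\frac{z-33}3\le D(z)=2P-D(z_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
If $(\delta,\eta,s)$ is calibrated and $n\eta\le210-180\alpha s$, then $\eps_n(\alpha)\ge\delta$.
\end{lemma}

\begin{proof}
Otherwise some $\alpha$-\efx allocation has a reduced instance whose goods split into $n'$ parts, each of value above $306-\delta$. No good has value above $180$, so Lemma~\ref{lem:part} applies to each part with some $u>0$. The total weight therefore exceeds $n'(210-\eta)$. By Lemma~\ref{lem:bundle} it is at most $210(n'-1)+180\alpha s$. Hence $n\eta\ge n'\eta>210-180\alpha s$, a contradiction.
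\end{proof}

\paragraph{The Instances.}
Let $k\ge1$ and $\delta>0$ with $\delta x_k<36$. A \emph{block of level $k$} consists of $c_k$ parts, one of which is the \emph{root}, with the following properties.
\begin{itemize}[label={--},itemsep=0ex]
\item The root consists of a \emph{large} good of value $180$ and a \emph{medium} good of value $90+\delta(x_k-1)$. It thus falls short of $306-\delta$ by $36-\delta x_k$.
\item Every other part consists of a large, a medium and a \emph{small} good, and has value $306-\delta$.
\item The medium goods form admissible triples, apart from spare goods of value $90$. The small goods form admissible sextuples, apart from spare goods of value $36$.
\end{itemize}
For level $1$, take the root $\{180,90\}$ alone. For level $2$, take the root $\{180,90+\delta\}$ and two parts $\{180,90-\delta,36\}$. Level $k+2$ is obtained by the step of Chen et al.~\cite{CEKS13}. Let $d=\delta x_k$ and $e=4d+\delta=\delta(x_{k+2}-1)$. Take ten blocks of level $k$, and complete each of their roots with a small good of value $36-d$. Add two parts $\{180,90-e,36+4d\}$ and the new root $\{180,90+e\}$. This makes $10c_k+3$ parts. The new medium goods form the admissible triple $\{90+e,90-e,90-e\}$. The new small goods form two admissible sextuples, each with one good of value $36+4d$ and five of value $36-d$.

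\begin{lemma}\label{lem:build}
Let $q\in\{0,\ldots,6\}$, $p=6(q+1)$, $k_1,\ldots,k_p\ge1$, and $\delta=(p+210-180\alpha)/\sum_ix_{k_i}$. Suppose that $\delta x_{k_i}<36$ for all $i$, and that $\delta x_{k_i}\le6$ for at least $7q$ indices $i$. Then $\eps_n(\alpha)\le\delta$ for every multiple $n$ of $6$ with $n\ge\sum_ic_{k_i}$.
\end{lemma}

\begin{proof}
Take blocks of levels $k_1,\ldots,k_p$, and add parts $\{180,90,36\}$ until there are $n$ parts. Add a good of value $30$ to $7q$ of the roots with $\delta x_{k_i}\le6$. Then bring each root up to value $306-\delta$ with at most one more good, and give these last goods to agent $1$. We obtain $\bmu_1\ge306-\delta$ and
\[
v(A_1)=36p-\delta\sum_ix_{k_i}-210q=180\alpha.
\]
The large goods form $n/2$ admissible pairs. Since $6$ divides $n$ and $p$, the spare goods can be grouped too, so the medium goods form $n/3$ admissible triples and the small goods form $(n-p)/6$ admissible sextuples. The $7q$ added goods of value $30$ form $q$ admissible bundles. These are $n-1$ bundles in total, and giving them to the other agents yields an $\alpha$-\efx allocation.
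\end{proof}

We can now prove the main result.

\begin{proposition}\label{prop:main}
For $\alpha\in(0,1]$ and $n\ge(210-180\alpha)/13$, every $\alpha$-\efx allocation is a $\beta$-\mms allocation for
\[
\beta=\frac{180\alpha}{306-\Delta\big((210-180\alpha)/n\big)}\,.
\]
In particular, $\rho_n\ge180/(306-\Delta(30/n))$ for all $n\ge3$, and this is tight for every critical $n$.
\end{proposition}

\begin{proof}
The guarantee follows from Lemmas~\ref{lem:cal}(i) and~\ref{lem:count} with $\eta=(210-180\alpha)/n$.

For tightness, let $n=pc_k$ be critical, and apply Lemma~\ref{lem:build} with $\alpha=1$ and all levels equal to $k$. Its hypothesis holds because $\delta x_k=1+30/p\le6$. It gives $\eps_n\le(1+30c_k/n)/x_k=\Delta(30/n)$.
\end{proof}

Allowing $s>1$ gives exact answers on the whole range of $\alpha$.

\begin{proposition}\label{prop:alpha}
Let $k\ge5$ be odd and $n=42c_k$. For every $\alpha\in(0,1]$,
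\[
\rho_n(\alpha)=\alpha\Big(\frac{17}{10}-\frac{7-5\alpha}{210\,x_k}\Big)^{-1}.
\]
\end{proposition}

\begin{proof}
The claim is that $\eps_n(\alpha)=(6-30\alpha/7)/x_k$. The lower bound follows from Lemmas~\ref{lem:cal}(ii) and~\ref{lem:count}. The upper bound is Lemma~\ref{lem:build} with $p=42$ and all levels equal to $k$.
\end{proof}

We next turn to arbitrary large $n$. Recall that $\gamma=\log_{10}4$.

\begin{corollary}\label{cor:rate}
\begin{enumerate}[label=(\arabic*),itemsep=0ex]
\item $\rho_n(\alpha)=\frac{10\alpha}{17}\big(1+\Theta(n^{-\gamma})\big)$, uniformly in $\alpha\in(0,1]$.
\item $\Delta(30/n)\le\eps_n\le1.1\,\Delta(30/n)$ for all sufficiently large $n$.
\item The sequence $n^\gamma(\rho_n-\frac{10}{17})$ does not converge.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $1+\eta c_k\ge(\eta c_k)^\gamma$ and $x_k=\Theta(c_k^\gamma)$, we have $\Delta(\eta)=\Omega(\eta^\gamma)$. So for $n\ge17$, Proposition~\ref{prop:main} gives $\eps_n(\alpha)\ge\Delta(30/n)=\Omega(n^{-\gamma})$. Conversely, let $k$ be the largest odd index with $42c_k\le n$. For large $n$, Proposition~\ref{prop:alpha} and monotonicity give $\eps_n(\alpha)\le6/x_k=O(n^{-\gamma})$.

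(2) Only the upper bound needs proof. Let $n_0=6\lfloor n/6\rfloor$, choose $k$ with $18c_k\le n_0<18c_{k+1}$, and put $j=\lfloor(n_0-18c_k)/(c_{k+1}-c_k)\rfloor$. We use Lemma~\ref{lem:build} with $q=2$, taking $j$ blocks of level $k+1$ and $18-j$ blocks of level $k$. Thus
\[
\delta=\frac{48}{18x_k+j(x_{k+1}-x_k)}\,.
\]
By \eqref{eq:closed}, the pair $(x_{k+1}/x_k,\,c_{k+1}/c_k)$ tends to $(\frac85,\frac52)$ along odd $k$ and to $(\frac52,4)$ along even $k$. Hence, for large $k$, we have $\delta x_k\le\frac83$ and $\delta x_{k+1}<7$, and $\delta x_{k+1}<6$ if $j\ge2$. So the lemma applies, and $\eps_n\le\eps_{n_0}\le\delta$.

Both $18c_k$ and $18c_{k+1}$ are critical, and $n$ lies between them. By Lemma~\ref{lem:seq}(i), $\Delta(30/n)$ is attained at $k$ or $k+1$. Furthermore $n\le(\nu+o(1))c_k$, where $\nu=18+\frac32(j+1)$ for odd $k$ and $\nu=18+3(j+1)$ for even $k$. Substituting, $\delta/\Delta(30/n)$ is at most $o(1)$ plus the largest of
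\[
\frac{120\nu}{(\nu+25.5)(\nu+30)},\quad\frac{192\nu}{(\nu+25.5)(\nu+75)},\quad\frac{96\nu}{(\nu+15)(\nu+30)},\quad\frac{240\nu}{(\nu+15)(\nu+120)}.
\]
Here the first two expressions arise for odd $k$ and the last two for even $k$. Since $(\nu+a)(\nu+b)\ge\nu(\sqrt a+\sqrt b)^2$, they are below $1.083$, $1.022$, $1.099$ and $1.092$, respectively.

(3) By \eqref{eq:closed}, $c_k^\gamma/x_k$ has a limit $L>0$ along odd $k$. Along the critical numbers $n=pc_k$ with $k$ odd and $p$ fixed, $n^\gamma\eps_n$ tends to $Lp^\gamma(1+30/p)$. This is about $15.6L$ for $p=12$ and about $16.3L$ for $p=42$. The claim follows because $\rho_n-\frac{10}{17}\sim\frac{10}{17}\cdot\frac{\eps_n}{306}$.
\end{proof}

\paragraph{Consequences for Machine Covering.}
In selfish machine covering, each job chooses one of $n$ identical machines so as to minimize the load it experiences, and the social objective is to maximize the minimum load. The pure price of anarchy of this game equals $1/\rho_n$ \cite[Section 5]{Qin26}. It is therefore exactly $17/10-\Delta(30/n)/180$ for every critical $n$, and $17/10-\Theta(n^{-\gamma})$ in general.

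\section{PMMS Allocations}\label{sec:pmms}

In the instances above, agent $1$ holds many goods of low value. Under \pmms, a bundle that can be split places additional constraints on the other bundles. We show that, as a result, the count of Lemma~\ref{lem:count} goes through as if $A_1$ were a single good of weight $105$.

\begin{lemma}\label{lem:pmms}
If $(\delta,\eta,s)$ is calibrated and $n\eta\le105$, then $\pi_n\ge180/(306-\delta)$.
\end{lemma}

\begin{proof}
A \pmms allocation is \efx \cite{CKMPSW16}, so we may pass to the reduced instance with $v(A_1)=180$. The \pmms conditions of agent $1$ still hold there. Suppose that the goods split into $n'$ parts, each of value above $306-\delta$. Let $u=\bmu_1(2,A_1)\in[0,90]$, and choose $U\subseteq A_1$ with $v(U)=u$. Every good of $A_1$ has value at most $180-u$.

First we claim that
\begin{equation}\label{eq:own}
w(A_1)\le\min\{187.5,\ 105+2u\}.
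\end{equation}
The first bound holds since $180s\le187.5$. If $A_1$ has a good of value above $120$, then its other goods have total value $u$, and $w(A_1)\le105+su$. Otherwise some subset of $A_1$ has value in $[60,120]$: take a good of value at least $60$ if there is one, and add goods one at a time if there is none. Then $u\ge60$, and the second bound follows from the first.

Call a good \emph{exceptional} if its value exceeds $180-u$, and let $r$ be the number of such goods. Suppose $g\in A_j$ is exceptional, so $j\ne1$. Then $v(U\cup\{g\})>180$, and by \pmms the rest of $A_1\cup A_j$ has value at most $180$. That is, $v(A_j\setminus\{g\})\le u\le90$. Thus $A_j$ has no other exceptional good, and $w(A_j)\le105+90s\le210-\eta$. The last step uses $\eta<\delta\le h$ and (C3). By Lemma~\ref{lem:bundle}, the total weight is at most
\[
210(n'-1)-r\eta+w(A_1).
\]

At most $r$ parts contain an exceptional good, and each has weight at least $210-\eta$ by Lemma~\ref{lem:part}. To all other parts, that lemma applies with some $u'>u$. So the total weight is at least $210n'-r\eta-n\eta(1-u'/28)^+$. Comparing the two estimates gives $210-w(A_1)\le105(1-u'/28)^+$. The right side is either zero or less than $105-2u$, which contradicts \eqref{eq:own}.
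\end{proof}

\begin{proposition}\label{prop:pmms}
For $n\ge2$, we have $\pi_n\ge180/\big(306-\Delta(\min\{13,105/n\})\big)$. If $n=21c_k$ with $k$ odd, then
\[
\pi_n=\Big(\frac{17}{10}-\frac1{30x_k}\Big)^{-1}.
\]
In particular, $\pi_{21}=\frac35$, $\pi_{273}=\frac{36}{61}$, $\pi_{2793}=\frac{156}{265}$, and $\pi_n=\frac{10}{17}+\Theta(n^{-\gamma})$.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:cal}(i) and~\ref{lem:pmms}. Now let $n=21c_k$ with $k$ odd, $\delta=6/x_k$, and $\eta=5/c_k=105/n$. Then $(\delta,\eta,s)$ is calibrated for some $s$. For $k\in\{1,3\}$ this holds because $b_k\le c_k/5\le b_{k+1}$, so that $\delta=\Delta(\eta)$. For $k\ge5$ it is Lemma~\ref{lem:cal}(ii) with $\alpha=0$. Lemma~\ref{lem:pmms} gives $\pi_n\ge180/(306-\delta)$.

For tightness, take $21$ blocks of level $k$ and add a good of value $30$ to each root. All $n$ parts now have value $306-\delta$. Since $c_k$ is odd, $n\equiv3\pmod6$. Give one large good to agent $1$. The other goods form $(n-1)/2$ pairs, $n/3$ triples, $(n-21)/6$ sextuples and three bundles of seven goods of value $30$. These are $n-1$ admissible bundles. In any split of $A_1\cup A_j$ into two sets, either the good of agent $1$ is alone on its side, or the other side is a proper subset of $A_j$. In both cases one side has value at most $180$, so the allocation is \pmms.

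The asymptotic statement follows from these values and monotonicity.
\end{proof}

The guarantees of the two notions agree for three agents \cite{ABM18} and in the limit \cite{Qin26}. They agree nowhere in between.

\begin{corollary}\label{cor:sep}
For every $n\ge4$, we have $\pi_n>\rho_n$.
\end{corollary}

\begin{proof}
For $n\in\{4,5\}$, we have $\Delta(13)=14$ and so $\pi_n\ge\frac{45}{73}>\frac8{13}$, while $\rho_n\le\frac8{13}$ by \cite[Proposition 3.4]{ABM18}. For $n\ge6$, let $n_0$ be the largest critical number not exceeding $n$. Then $n<3n_0$, so $\min\{13,105/n\}>30/n_0$. Since $\Delta$ is strictly increasing, Propositions~\ref{prop:pmms} and~\ref{prop:main} give $\pi_n>\rho_{n_0}\ge\rho_n$.
\end{proof}

Finally we consider $\alpha$-\pmms with $\alpha<1$. For $n\ge3$, its \mms guarantee is known to lie between $\frac{\alpha}{2(n-1)-\alpha(n-2)}$ and $\frac\alpha{n-1-\alpha(n-2)}$ \cite[Proposition 4.4]{ABM18}. For each fixed $\alpha$, the upper end is the truth once $n$ is large enough.

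\begin{proposition}\label{prop:apmms}
Let $n\ge3$, $\alpha\in(0,1)$ and $K=n-1-\alpha(n-2)$. Every $\alpha$-\pmms allocation is $\frac\alpha{\max\{2,K\}}$-\mms. This is tight whenever $(n-2)(1-\alpha)\ge1$.
\end{proposition}

\begin{proof}
If $v(A_1)=0$, then no other bundle has two goods of positive value, and $\bmu_1=0$. Otherwise scale so that $v(A_1)=\alpha$. Then $\bmu_1(2,A_1\cup A_j)\le1$ for all $j\ne1$.

If $A_j$ contains a good $g$ of value above $1$, it follows that $v(A_j\setminus\{g\})\le1-\alpha$. If it does not, then $v(A_1\cup A_j)\le3$. Indeed, otherwise adding goods one at a time would produce a set of value in $(1,2]$ whose complement has value above $1$. So in this case $v(A_j)\le(1-\alpha)+2$.

Let $r$ bundles be of the second kind. Remove the $n-1-r$ goods of value above $1$, and as many agents, using Lemma~\ref{lem:remove}. The remaining value is at most $\alpha+(n-1)(1-\alpha)+2r=K+2r$. Hence $\bmu_1\le(K+2r)/(r+1)\le\max\{2,K\}$.

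For tightness, note that $K\ge2$ exactly when $(n-2)(1-\alpha)\ge1$. The bound is then attained by the instance of \cite{ABM18}, in which agent $1$ holds one good of value $\alpha$, and each other agent holds a good of value $1-\alpha$ and a very valuable good.
\end{proof}

\section{Discussion}\label{sec:disc}

We have determined the rate at which the \mms guarantees of \efx, $\alpha$-\efx and \pmms approach their limits, as well as their exact values for infinitely many numbers of agents. The exponent $\log_{10}4$ comes from the recursion in the instances, where ten times as many agents reduce the distance to the limit by a factor of four. The weights show that no instance does asymptotically better.

The main remaining problem is the exact value of $\rho_n$ for non-critical $n$, starting with $n=8$. Corollary~\ref{cor:rate} restricts the possible answers: $\rho_n$ is not a rational function of $n$ on any infinite arithmetic progression, and its excess over $10/17$ is not asymptotic to a constant times a power of $n$. We expect that $n^\gamma\eps_n$ is asymptotically a periodic function of $\log_{10}n$, but we have not proved this. The exact guarantee of $\alpha$-\pmms when $0<(n-2)(1-\alpha)<1$ also remains open.

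\end{document}
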